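\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Si}{\mathfrak S}
\newcommand{\zA}{\mathsf A}
\newcommand{\zB}{\mathsf B}
\newcommand{\za}{\mathsf a}
\newcommand{\zb}{\mathsf b}
\newcommand{\zc}{\mathsf c}
\newcommand{\ze}{\mathsf e}
\newcommand{\zu}{\mathsf u}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\Blo}{\mathcal B}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
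\newcommand{\cont}{\operatorname{cont}}
\newcommand{\sM}{\sim_{\mathrm{sMor}}}
\newcommand{\Mor}{\sim_{\mathrm{Mor}}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[RoCK spin blocks: a short proof]{RoCK spin blocks and generalized Schur algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev proved that a RoCK spin block of a symmetric group, of any defect, is Morita superequivalent to a generalized Schur superalgebra, up to a Clifford factor. We give a short proof, starting from the results of Kleshchev and Livesey which settle the case of abelian defect. The passage to arbitrary defect needs two combinatorial facts: a count of shuffles, and a reduced decomposition of the permutation reversing a row of blocks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spin blocks and generalized Schur algebras}
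Let $\F$ be an algebraically closed field of odd characteristic $p=2\ell+1$. The twisted group superalgebra of $\Si_N$ over $\F$ is a sum of superblocks $\Blo^{\rho,d}$, where $\rho$ is a $\bar p$-core and $|\rho|+dp=N$. These superblocks and their even parts $\Blo^{\rho,d}_{\bar0}$ account for the spin blocks of the double covers of the symmetric and alternating groups. One calls $\Blo^{\rho,d}$ \emph{even} or \emph{odd} according to the parity of $|\rho|-h(\rho)+d$, where $h(\rho)$ is the number of parts of $\rho$. It is \emph{RoCK} if $\rho$ is $d$-Rouquier in the sense of \cite[\S4.1]{KL}. By \cite{BK2,ELV}, every spin block is derived equivalent to a RoCK one.

For $d<p$, Kleshchev and Livesey \cite{KL} described the RoCK blocks by wreath products of a Brauer tree superalgebra. For arbitrary $d$, Kleshchev \cite{K1} showed that the wreath product should be replaced by the generalized Schur superalgebra $T^{\zA}(d,d)$ recalled in \S\ref{SST}. This is the spin version of Turner's conjecture \cite{Tu}, which was proved by Evseev and Kleshchev \cite{EK2}. Our purpose is to give a short proof of Kleshchev's theorem. Write $\Cl_k$ for the Clifford superalgebra of rank $k$.

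\begin{ThmA}
Let $\Blo^{\rho,d}$ be a RoCK spin block with $N\geq2$, and put $T=T^{\zA}(d,d)_\F$.
\begin{enumerate}
\item[(i)] If $\Blo^{\rho,d}$ is even, then $\Blo^{\rho,d}\sM T$ and $\Blo^{\rho,d}_{\bar0}\Mor T\otimes\Cl_1$.
\item[(ii)] If $\Blo^{\rho,d}$ is odd, then $\Blo^{\rho,d}\sM T\otimes\Cl_1$ and $\Blo^{\rho,d}_{\bar0}\Mor T$.
\end{enumerate}
\end{ThmA}

For $N\leq1$ the block, its even part and $T$ are all equal to $\F$. In \cite{K1}, the last algebra in (i) is printed as $T_{\bar0}$. That algebra has too few simple modules, and $T\otimes\Cl_1$ is the correct one; see \S\ref{SSRemark}.

\subsection{Cyclotomic quiver Hecke superalgebras}
As in \cite{K1}, Theorem A follows from a graded statement about the level one cyclotomic quiver Hecke superalgebras $H_\theta$ of type $A_{2\ell}^{(2)}$. Here $\ell\geq1$ is arbitrary, and $\cO$ is a discrete valuation ring of characteristic $0$ with residue field of odd characteristic.

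\begin{ThmB}
Let $H_\theta$ be a RoCK block of weight $d$, and let $n\geq d$. Then $H_\theta$ and $T^{\zA}(n,d)$ are graded Morita superequivalent over $\cO$, and over every field of characteristic different from $2$.
\end{ThmB}

In \cite{K1} the characteristic is not allowed to be a proper divisor of $2\ell+1$. We can drop this restriction because we only need $H_\theta$ to be self-injective, rather than symmetric. The equivalence is given by the Gelfand--Graev idempotents $\bar f_\la\in H_\theta$ attached to the weights $\la$ of $T^\zA(n,d)$.

\begin{ThmC}
Under the hypotheses of Theorem B, the module $\bigoplus_\la H_\theta\bar f_\la$ is a projective generator over $\cO$, and a regrading of $\bigoplus_{\la,\mu}\bar f_\la H_\theta\bar f_\mu$ is isomorphic to $T^\zA(n,d)$ as a graded superalgebra.
\end{ThmC}

By \cite{KL}, a certain idempotent truncation of $H_\theta$ is a wreath product $W$. We go from $W$ to $T^\zA(n,d)$ in four steps.

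(1) A count of shuffles shows that, in characteristic $0$, each $\bar f_\la$ is equivalent to a Young symmetrizer in $W$, up to a choice of signs (Lemma~\ref{LRational}).

(2) The permutation reversing a row of blocks has a reduced decomposition which passes through three Gelfand--Graev words in succession, and it acts nontrivially on an induced module over the residue field (Lemma~\ref{LLong}). This fixes the signs, makes the equivalences in (1) integral, and produces generators for the classical Schur algebras (Proposition~\ref{PIntegral}).

(3) Consequently $E=\bigoplus\bar f_\la H_\theta\bar f_\mu$ lies between $T^\zA(n,d)$ and the algebra of invariants $S^\zA(n,d)$.

(4) Since $E$ is self-injective over the residue field, it equals $T^\zA(n,d)$ (Lemma~\ref{LMax}).

\subsection{Relation to earlier work}
The plan of trapping $E$ between two orders is that of \cite{EK2,K1}. The Gelfand--Graev idempotents and the regrading are taken from \cite{KL,K2}. Multiplicity one arguments such as (1) occur in \cite{KM1}, and go back to the theory of finite general linear groups \cite{BDK}. Factorization into splits and merges is standard for Schur algebras and webs, cf.\ \cite{DKMZ}. What is new here is step (2), the way it is used, and the short proof of (4).

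The proof in \cite{K1} depends on three companion papers: the imaginary Schur--Weyl duality of \cite{K2}, the dimension formula of \cite{K3}, and the maximality theorem of \cite{K4}. It also uses the generation theorem \cite[Theorem 4.13]{KM2}. We use none of these, and no result proved in \cite{K1}. Our substantial input is the description of the wreath product truncation in \cite{KL}, on which \cite{K1} relies as well. It is stated in Section~\ref{SQH}.

\section{Preliminaries}

\subsection{Conventions}\label{SSConv}
Fix $\ell\geq1$, and put $p=2\ell+1$ and $J=\{0,\dots,\ell-1\}$. From now on $\m$ is the maximal ideal of $\cO$, $\F=\cO/\m$, and $\K$ is the fraction field. Algebras are defined over $\cO$ unless we say otherwise, and a subscript denotes extension of scalars.

A graded superspace $X$ is graded by \emph{bidegrees} in $\Z\times\Z/2$, and $X^k$ is its part of degree $k\in\Z$. Tensor products, and the action $x\mapsto{}^wx$ of $\Si_d$ on $X^{\otimes d}$, follow the Koszul sign rule. The wreath superproduct is $W_d(A)=A^{\otimes d}\rtimes\Si_d$, with $\Si_d$ in bidegree zero. The simple transpositions are denoted by $s_r$.

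Let $e_1,\dots,e_k\in A$ be idempotents of bidegree zero, not necessarily distinct. A \emph{regrading} of $A'=\bigoplus_{r,s}e_rAe_s$ adds $t_s-t_r$ to the bidegrees in $e_rAe_s$, for some $t_r\in\Z\times\Z/2$. If $\sum_rAe_rA=A$, then every regrading of $A'$ is graded Morita superequivalent to $A$. If $A$ is a finitely generated $\cO$-module, then by Nakayama's lemma this condition holds as soon as $A_\F$ and $A'_\F$ have the same number of irreducible graded supermodules. We always count these up to shifts and over an algebraic closure.

\subsection{Colored compositions}
A \emph{colored composition} of $d$ is a sequence $\mu=((m_1,j_1),\dots,(m_k,j_k))$ with $m_t\geq1$, $\sum m_t=d$ and $j_t\in J$. We put
\[
\Si_\mu=\Si_{m_1}\times\dots\times\Si_{m_k},\qquad \mu!=|\Si_\mu|,\qquad \bj(\mu)=j_1^{m_1}\cdots j_k^{m_k}\in J^d.
\]
A word $\bj\in J^d$ is regarded as a colored composition with all $m_t=1$, and $|\bj|$ is the sum of its entries.

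\subsection{Brauer tree superalgebras}
Take the quiver with vertex set $J$, a loop $\zu$ at $0$, and an arrow $\za_{ij}$ from $j$ to $i$ whenever $|i-j|=1$. The algebra $\zA$ is the quotient of its path algebra in which paths of length three vanish, paths of length two which are not cycles vanish, and all cycles of length two at $j$ equal one element $\zc_j$. It has the basis $\zB=\{\ze_j,\zu,\za_{ij},\zc_j\}$, where the $\ze_j$ are the vertex idempotents. We give $\zu$ and all $\za_{ij}$ bidegree $(2,\bar1)$.

In \cite{KL} the same algebra is graded differently: $\zu$, $\za_{j+1,j}$ and $\za_{j,j+1}$ have bidegrees $(2,\bar1)$, $(4,\bar0)$ and $(0,\bar0)$. Call this graded superalgebra $A$. Write $\ze_\bj=\ze_{j_1}\otimes\dots\otimes\ze_{j_d}$. The next lemma is a case of \cite[Proposition 3.2.28]{K2}; we include a proof.

\begin{Lemma}\label{LRegrade}
Regrade $W_d(A)$ by adding $(2|\bj|-2|\bi|,\,|\bi|+|\bj|)$ to the bidegrees in $\ze_\bi W_d(A)\ze_\bj$. There is an isomorphism from $W_d(\zA)$ to this regrading which fixes each $\ze_\bj$, fixes each $\zb_1\otimes\dots\otimes\zb_d$ with $\zb_r\in\zB$ up to sign, and sends $s_r\ze_\bj$ to $(-1)^{(j_r+1)(j_{r+1}+1)}s_r\ze_\bj$.
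\end{Lemma}

\begin{proof}
Let $V=\bigoplus_jv_jA$, where $v_jA$ is a copy of $\ze_jA$ whose generator has bidegree $(-2j,j+1)$. Then $\End_A(V)=\zA$. The right $W_d(A)$-module $U=V^{\otimes d}\otimes_{A^{\otimes d}}W_d(A)$ is the sum of shifted copies of the modules $\ze_\bj W_d(A)$, with generators $v_{j_1}\otimes\dots\otimes v_{j_d}\otimes1$. So $\End(U)$ is the stated regrading. Let $\zA^{\otimes d}$ act on the first factor of $U$, and let $w\in\Si_d$ act by $v\otimes x\mapsto{}^wv\otimes wx$. This defines a homomorphism $W_d(\zA)\to\End(U)$. Evaluating on the generators gives the formulas, and they show that the map is bijective.
\end{proof}

From now on $W_d=W_d(\zA)$. It is non-negatively graded, and $W_d^0$ is purely even with basis $\{w\ze_\bj\}$.

\section{Generalized Schur algebras}

\subsection{Permutation modules}
For colored compositions $\la,\mu$ of $d$, put
\[
\Sigma_\mu=\sum_{w\in\Si_\mu}w\,\ze_{\bj(\mu)},\qquad S(\la,\mu)=W_d\cap\Sigma_\la W_{d,\K}\Sigma_\mu .
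\]
Since $W_d$ is free over $\cO\Si_d$ on either side, evaluation at $\Sigma_\mu$ identifies $\Hom_{W_d}(\Sigma_\mu W_d,\Sigma_\la W_d)$ with $S(\la,\mu)$. Composition becomes
\[
x*y=xy/\mu!\qquad(x\in S(\la,\mu),\ y\in S(\mu,\nu)),
\]
and the identity morphisms are the $\Sigma_\mu$. The module $S(\la,\mu)^0$ has a basis of sums $\sum_{w\in D}w\ze_{\bj(\mu)}$, where $D$ runs over the $(\Si_\la,\Si_\mu)$-double cosets taking $\bj(\mu)$ to $\bj(\la)$.

Let $\mu=((a,i),(b,j))$ and $\mu'=((b,j),(a,i))$. The \emph{swap} is $w\Sigma_\mu\in S(\mu',\mu)$, where $w$ interchanges the two parts and preserves the order within each. If $i\neq j$, it spans $S(\mu',\mu)^0$. If $i=j$ and $\nu=((a+b,j))$, then $\Sigma_\nu$ is called a \emph{merge} when viewed in $S(\nu,\mu)$, and a \emph{split} when viewed in $S(\mu,\nu)$. To \emph{pad} a morphism $x$ is to form $\Sigma_\kappa\otimes x\otimes\Sigma_{\kappa'}$ for colored compositions $\kappa,\kappa'$.

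\begin{Lemma}\label{LZero}
The modules $S(\la,\mu)^0$ are spanned by composites of padded merges, splits, and swaps of two parts with different colors.
\end{Lemma}

\begin{proof}
A double coset is recorded by the matrix $(n_{st})$, where $n_{st}$ counts the positions sent from the $t$th part of $\mu$ to the $s$th part of $\la$. Its sum is obtained by splitting the $t$th part into $n_{1t},n_{2t},\dots$, permuting the pieces, and merging $n_{s1},n_{s2},\dots$ into the $s$th part. It remains to obtain the swap of two parts $a,b$ of the same color. The composite of the merge $(a,b)\to(a+b)$ and the split $(a+b)\to(b,a)$ is the sum over all double cosets. One term is the swap. Each of the others factors, as above, through a padded swap of $a-t$ and $b-t$ with $t\geq1$. Now use induction on $a+b$.
\end{proof}

\subsection{The algebras $S^\zA(n,d)$ and $T^\zA(n,d)$}\label{SST}
Let $S=S^\zA(n,d)=(M_n(\zA)^{\otimes d})^{\Si_d}$. It has a basis of signed orbit sums of tensors with factors in $\zB_n=\{\zb E_{rs}\mid\zb\in\zB,\ 1\leq r,s\leq n\}$. The graded subalgebra $T=T^\zA(n,d)$ is spanned by these orbit sums, each multiplied by the factorials of the multiplicities with which the elements $\zc_jE_{rs}$ occur in it \cite[(3.9), Proposition 3.12]{KM2}. Equivalently, $T$ is spanned by the elements
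\[
\eta_\nu(y_1,\dots,y_k)=\sum_{w\in\Si_d/\Si_\nu}{}^w(y_1^{\otimes\nu_1}\otimes\dots\otimes y_k^{\otimes\nu_k}),
\]
where $y_t\in\zB_n$, the $\nu_t\geq1$ have sum $d$, and $\nu_t=1$ whenever $\deg y_t>0$. We have $T_\K=S_\K$, and
\begin{equation}\label{EDegZero}
T^0=S^0\cong\bigoplus_{d_0+\dots+d_{\ell-1}=d}S(n,d_0)\otimes\dots\otimes S(n,d_{\ell-1}),
\end{equation}
where the factors are classical Schur algebras \cite{Gr}.

By \cite[Corollary 6.7]{KM2}, there is a homogeneous linear form $\mathsf t$ on $T$ such that $(x,y)\mapsto\mathsf t(xy)$ is a perfect symmetric pairing. One can take $\mathsf t=\tau^{\otimes d}/d!$, where $\tau$ is $1$ on the elements $\zc_jE_{rr}$ and $0$ on the rest of $\zB_n$.

A \emph{weight} is a function $\la:\{1,\dots,n\}\times J\to\Z_{\geq0}$ with sum $d$. Listing the pairs $(\la(r,j),j)$ with $\la(r,j)\neq0$ in the lexicographic order of $(r,j)$ gives a colored composition, also denoted by $\la$. Let $V=\zA^{\oplus n}$, and let $v_{r,j}\in V$ have $\ze_j$ in position $r$ and zeros elsewhere. Then $S=\End_{W_d}(V^{\otimes d})$, and $V^{\otimes d}$ is the direct sum of the submodules generated by the vectors $v_\la=\bigotimes_{(r,j)}v_{r,j}^{\otimes\la(r,j)}$. Moreover $v_\la W_d\cong\Sigma_\la W_d$ via $v_\la\mapsto\Sigma_\la$; see \cite[\S5]{EK1}. We therefore identify
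\[
S=\bigoplus_{\text{weights }\la,\mu}S(\la,\mu).
\]

Let $\zb_t\in\zB\cap\ze_{i_t}\zA\ze_{j_t}$ for $1\leq t\leq k$, with $\nu_t=1$ whenever $\deg\zb_t>0$. Put $\la=((\nu_t,i_t))_t$ and $\mu=((\nu_t,j_t))_t$. We call
\begin{equation}\label{ECoupon}
\Sigma_\la\,(\zb_1^{\otimes\nu_1}\otimes\dots\otimes\zb_k^{\otimes\nu_k})\in S(\la,\mu)
\end{equation}
a \emph{diagonal morphism}.

\begin{Lemma}\label{LGen}
If $n\geq d$, then a subalgebra of $S$ which contains $S^0$ and all diagonal morphisms between weights contains $T$.
\end{Lemma}

\begin{proof}
Let $y_t=\zb_tE_{r_ts_t}$ with $\zb_t\in\ze_{i_t}\zA\ze_{j_t}$. As $k\leq d\leq n$, we may write
\[
\eta_\nu\big((y_t)_t\big)=\eta_\nu\big((\ze_{i_t}E_{r_tt})_t\big)\;\eta_\nu\big((\zb_tE_{tt})_t\big)\;\eta_\nu\big((\ze_{j_t}E_{ts_t})_t\big).
\]
Indeed, terms from different cosets have different inner matrix indices, so their products vanish. The outer factors lie in $S^0$. The middle factor is the diagonal morphism \eqref{ECoupon}, where $\la$ and $\mu$ are the weights with value $\nu_t$ at $(t,i_t)$ and $(t,j_t)$ respectively.
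\end{proof}

\subsection{Maximality}
The following lemma takes the place of \cite[Theorem 6.6]{EK1} and \cite{K4}.

\begin{Lemma}\label{LMax}
Let $n\geq d$, and let $E$ be a graded subalgebra with $T\subseteq E\subseteq S$. If $E_\F$ is self-injective, then $E=T$.
\end{Lemma}

\begin{proof}
Put $E^\vee=\{x\in S_\K\mid\mathsf t(xE)\subseteq\cO\}$. This is a graded $E$-bimodule, and $E^\vee\subseteq T$ because $T$ is self-dual. It suffices to show that $1\in E^\vee$, since then $E\subseteq E^\vee$.

Let $\xi$ be the sum of the identity morphisms of the weights with all values at most $1$. Orbit sums with a repeated factor are killed by $\xi$, so $\xi S\xi\subseteq T$. Hence $\mathsf t(S\xi E)=\mathsf t(\xi ES\xi)\subseteq\cO$, that is, $S\xi\subseteq E^\vee$.

As a right $E$-module, $E^\vee\cong\Hom_\cO(E,\cO)$. Its reduction modulo $\m$ is a projective generator, since $E_\F$ is self-injective. So the lattice $E^\vee$ is itself a projective generator. Homomorphisms $E^\vee\to E$ are left multiplications by elements of $S_\K$, so we can write
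\[
1=\sum_kq_kx_k\qquad\text{with }x_k\in E^\vee,\ q_k\in S_\K,\ q_kE^\vee\subseteq E.
\]
Each $q=q_k$ satisfies $qS\xi\subseteq S$, and we claim that this forces $q\in S$. Let $q_{\la\mu}\in S(\la,\mu)_\K$ be a component of $q$. Since $n\geq d$, there is a weight $\omega$ with all values at most $1$ and $\bj(\omega)=\bj(\mu)$. Then $\Sigma_\mu\in S(\mu,\omega)\subseteq S\xi$, and $q_{\la\mu}*\Sigma_\mu=q_{\la\mu}$ as elements of $W_{d,\K}$. So $q_{\la\mu}\in W_d$, as claimed.

Thus $1\in SE^\vee$. Both factors are non-negatively graded, so $1\in S^0E^\vee=T^0E^\vee\subseteq E^\vee$.
\end{proof}

\section{Quiver Hecke superalgebras}\label{SQH}

\subsection{Induced modules and divided powers}
Let $\alpha_0,\dots,\alpha_\ell$ be the simple roots of type $A_{2\ell}^{(2)}$, numbered along the Dynkin diagram from the shortest to the longest. The null root $\delta=2\alpha_0+\dots+2\alpha_{\ell-1}+\alpha_\ell$ has height $p$. Let $R_\theta$ be the quiver Hecke superalgebra \cite{KKT}, with the conventions of \cite[Chapter 3]{KL}. It is generated by idempotents $1_\bi$ for the words $\bi$ of weight $\theta$, dots $y_r$, and crossings $\psi_r$. The parabolic embeddings are denoted by $\otimes$. We use the following standard facts.

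\begin{enumerate}
\item[(R1)] We have $\psi_r1_\bi=1_{s_r\bi}\psi_r$, and $\psi_r\psi_s1_\bi=\pm\psi_s\psi_r1_\bi$ for $|r-s|>1$.
\item[(R2)] A parabolically induced module decomposes as
\[
L_1\circ\dots\circ L_m=\bigoplus_w\psi_w\otimes(L_1\boxtimes\dots\boxtimes L_m),
\]
where $w$ runs over the shuffles, and $\psi_w$ is defined by any reduced decomposition of $w$. This follows from the basis theorem \cite[Corollary 3.15]{KKT}.
\item[(R3)] For a divided power word $\bi=i_1^{(m_1)}\cdots i_k^{(m_k)}$, put $\bar\bi=i_1^{m_1}\cdots i_k^{m_k}$ and $\bi!=m_1!\cdots m_k!$. There is an idempotent $1_\bi$ of bidegree zero, compatible with concatenation, such that $1_{\bar\bi}$ is a sum of $\bi!$ orthogonal idempotents equivalent to $1_\bi$ \cite[\S3.2a]{KL}. This holds because the even and odd nil-Hecke algebras are matrix algebras \cite{EKL}. In particular, $1_\bi$ and $1_{\bar\bi}$ generate the same ideal, and $\dim1_{\bar\bi}M=\bi!\dim1_\bi M$.
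\end{enumerate}

\subsection{Imaginary cuspidal algebras}
Take the convex preorder of \cite[Example 3.3.4]{KL}. All we need to know about it is that positive roots not involving $\alpha_\ell$ are $\succ\delta$. A word of weight $m\delta$ is \emph{cuspidal} if the weight of each prefix is a sum of positive roots $\preceq\delta$, and the weight of each suffix is a sum of positive roots $\succeq\delta$. Shuffles of cuspidal words are clearly cuspidal. Let $\hat C_m$ be the quotient of $R_{m\delta}$ by the idempotents of the non-cuspidal words. Over a field, the parabolic embeddings induce maps $\hat C_a\otimes\hat C_b\to\hat C_{a+b}$ \cite[Lemma 3.3.21]{KL}.

The \emph{Gelfand--Graev words} are
\[
\bl^{m,j}=\ell^{(m)}(\ell-1)^{(2m)}\cdots(j+1)^{(2m)}\,j^{(m)}\cdots1^{(m)}\,0^{(2m)}\,1^{(m)}\cdots j^{(m)}\qquad(j\in J).
\]
Note that $\bar\bl^{m,j}$ is obtained from $\bar\bl^{1,j}$ by repeating every letter $m$ times. For a colored composition $\mu$ of $m$, let $\bl^\mu$ be the concatenation of the words $\bl^{m_t,j_t}$, and put $f_\mu=1_{\bl^\mu}$. We write $f_{m,j}$ when $\mu=((m,j))$. Finally, put
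\[
f=\sum_{\bj\in J^m}f_\bj,\qquad Y_m=f\hat C_mf .
\]
Let $\sigma=f\psi_\omega f\in Y_2$, where $\omega\in\Si_{2p}$ interchanges the two blocks of length $p$ and
\[
\psi_\omega=(\psi_p\cdots\psi_{2p-1})(\psi_{p-1}\cdots\psi_{2p-2})\cdots(\psi_1\cdots\psi_p).
\]

\begin{Theorem}[{\cite[\S4.2, (4.4.11), Theorems 3.9, 4.2.55, 4.5.9]{KL}}]\label{TKL1}
Work over a field of characteristic different from $2$.
\begin{enumerate}
\item[(i)] There are an embedding of graded superalgebras $A\to Y_1$ with $\ze_j\mapsto f_j$, and an element $\dot z\in Y_1$ of bidegree $(4,\bar0)$ commuting with the $f_j$, such that $\{\dot z^k\zb\mid k\geq0,\ \zb\in\zB\}$ is a basis of $Y_1$. These basis elements are given by formulas with integer coefficients which do not depend on the field.
\item[(ii)] Define $\dot s\in Y_2$ by $\dot sf_{ij}=(\sigma+(-1)^i\delta_{i,j})f_{ij}$ for words $ij\in J^2$. The map $A^{\otimes m}\to Y_m$ extends to an embedding $W_m(A)\to Y_m$ which sends $s_r$ to $\dot s$ placed in the tensor positions $r,r+1$. The image of $\Si_m$ is a basis of $Y_m$ as a right $Y_1^{\otimes m}$-module.
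\item[(iii)] In characteristic $0$ we have $\hat C_mf\hat C_m=\hat C_m$.
\end{enumerate}
\end{Theorem}

\subsection{RoCK blocks}
Let $H_\theta$ be the cyclotomic quotient of $R_\theta$ for the fundamental weight $\Lambda_0$. It is a \emph{RoCK block of weight $d$} if $\theta=\cont(\rho)+d\delta$, where $\cont(\rho)$ is the residue content of a $d$-Rouquier $\bar p$-core $\rho$. Over a field, $H_{\cont(\rho)}$ is a matrix superalgebra with a primitive idempotent $1_{\bi_\rho}$, for a divided power word $\bi_\rho$ which does not depend on the field \cite[Lemma 3.2.5]{KL}. Define
\[
R_{d\delta}\to H_\theta,\qquad x\mapsto\bar x:=1_{\bi_\rho}\otimes x .
\]

\begin{Theorem}[{\cite[Lemmas 3.1.10, 4.1.16, Theorem 4.4.31]{KL}}]\label{TKL2}
Let $H_\theta$ be a RoCK block of weight $d$ over a field of characteristic different from $2$.
\begin{enumerate}
\item[(i)] The number of irreducible graded $H_\theta$-supermodules is the number of $\ell$-multipartitions of $d$.
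\item[(ii)] The map $x\mapsto\bar x$ factors through $\hat C_d$.
\item[(iii)] If $H_{\cont(\rho)+\delta}$ is self-injective, this map restricts to an isomorphism from $W_d(A)\subseteq Y_d$ to $\bar fH_\theta\bar f$.
\end{enumerate}
\end{Theorem}

In \cite{KL}, part (iii) has the weaker hypothesis QF2. It is stated there for the supercentralizer of the matrix superalgebra $H_{\cont(\rho)}$, which multiplication by $1_{\bi_\rho}$ identifies with the truncation used here.

\begin{Lemma}\label{LSelfInj}
Over a field of characteristic different from $2$, every $H_\eta$ is self-injective.
\end{Lemma}

\begin{proof}
We may assume that the field is algebraically closed. Suppose that its characteristic equals $2\ell+1$ or does not divide $2\ell+1$; these are the cases treated in \cite{K1}. By \cite[Corollary 4.8, Theorem 5.4]{KKT}, some $H_\eta\otimes\Cl_k$ is Morita equivalent to a direct factor of a Sergeev or a Hecke--Clifford superalgebra. The first is a twisted group algebra and the second is Frobenius \cite[\S3]{BK1}. So $H_\eta\otimes\Cl_k$ is self-injective. It is free over $H_\eta$ on both sides, hence $H_\eta$ is self-injective as well.

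In all characteristics different from $2$, Li and Shi \cite[\S2.5]{LS} obtain a Frobenius form on $H_\eta$ from the biadjunction of induction and restriction \cite{BE,BK2}. This covers the remaining cases.
\end{proof}

\subsection{Integral forms}\label{SSInt}
Let $C_m$ be the image of $R_{m\delta}$ in $\hat C_{m,\K}$. Each homogeneous component of $\hat C_m$ is a finitely generated $\cO$-module. By Nakayama's lemma, the monomials which form a basis of both $Y_{m,\F}$ and $Y_{m,\K}$ form a basis of $Y_m$. So $Y_m=fC_mf$, and parts (i) and (ii) of Theorem~\ref{TKL1} hold over $\cO$.

Similarly, $H_\theta$ is finitely generated over $\cO$ \cite[\S7]{KKO}, and its dimensions over $\F$ and $\K$ agree \cite[Theorem 3.1.31]{KL}, so it is free. Hence $x\mapsto\bar x$ factors through $C_d$. Its restriction $W_d(A)\to\bar fH_\theta\bar f$ is an isomorphism, being one modulo $\m$ by Theorem~\ref{TKL2}(iii) and Lemma~\ref{LSelfInj}.

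From now on we regrade $Y_m$ and $\bar fH_\theta\bar f$ by the rule of Lemma~\ref{LRegrade}, and use that lemma to identify
\[
W_m\subseteq Y_m,\qquad W_d=\bar fH_\theta\bar f,\qquad \ze_\bj=f_\bj .
\]
The two meanings of $\otimes$, in $W_m$ and in $C_m$, agree on elements of degree zero, and agree up to sign on elements of $\zB$. By Theorem~\ref{TKL1}, $Y_m$ is non-negatively graded with $Y_m^0=W_m^0$. Since now $s_1f_{jj}=(-1)^{j+1}\dot sf_{jj}$, we also have
\begin{equation}\label{ESigma}
(1+s_1)f_{jj}=(-1)^{j+1}\sigma f_{jj}.
\end{equation}

\section{Gelfand--Graev idempotents}

\subsection{Multiplicity one}
Over $\F$ or $\K$, define the modules
\[
L_j=\hat C_1f_j/\hat C_1Y_1^{>0}f_j,\qquad M_\bj=L_{j_1}\circ\dots\circ L_{j_m}\qquad(j\in J,\ \bj\in J^m).
\]
Then $\dim f_iL_j=\delta_{i,j}$. By (R2), all words of $M_\bj$ are cuspidal. So $M_\bj$ is a $\hat C_m$-module, namely the quotient of $\hat C_mf_\bj$ by $\hat C_m(Y_1^{\otimes m})^{>0}f_\bj$. Theorem~\ref{TKL1}(ii) now gives
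\begin{equation}\label{EfM}
fM_\bj\cong W_m^0f_\bj,\qquad\text{with $Y_m^{>0}$ acting as zero.}
\end{equation}

\begin{Lemma}\label{LShuffle}
The dimension of $f_{m,j}M_\bj$ is $1$ if $\bj=j^m$, and $0$ otherwise.
\end{Lemma}

\begin{proof}
Suppose that $\bar\bl^{m,j}$ is written as a shuffle of $m$ cuspidal words of weight $\delta$. Each of them has the form
\[
\ell\,(\ell-1)^2\cdots(j+1)^2\,j^{k_j}\cdots1^{k_1}\,0^2\,1^{2-k_1}\cdots j^{2-k_j}.
\]
If $k_i=0$, the prefix ending in $0^2$ involves $\alpha_0$ but not $\alpha_i$. Roots have connected support, so any expression of its weight as a sum of positive roots contains a root supported on $\alpha_0,\dots,\alpha_{i-1}$. Such a root is $\succ\delta$, which contradicts cuspidality.

Thus $k_i\geq1$ for each of the $m$ words. These $m$ exponents add up to $m$, so they all equal $1$. Hence every word is $\bar\bl^{1,j}$, and every run of equal letters in $\bar\bl^{m,j}$ is shared equally among the words. There are $\bl^{m,j}!/(\bl^{1,j}!)^m$ such shuffles. By (R2) and (R3),
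\[
\bl^{m,j}!\,\dim f_{m,j}M_\bj=\frac{\bl^{m,j}!}{(\bl^{1,j}!)^m}\prod_{r=1}^m\big(\bl^{1,j}!\,\dim f_jL_{j_r}\big).\qedhere
\]
\end{proof}

For $\eps=\pm1$, put $\Sigma^\eps_{m,j}=\sum_{w\in\Si_m}\eps^{\operatorname{length}(w)}wf_{j^m}\in W_m^0$.

\begin{Lemma}\label{LRational}
There are a sign $\eps=\eps_{m,j}$ and homogeneous elements $g_{m,j}\in f_{m,j}C_{m,\K}f_{j^m}$ and $h_{m,j}\in f_{j^m}C_{m,\K}f_{m,j}$ such that
\[
g_{m,j}h_{m,j}=m!\,f_{m,j},\qquad h_{m,j}g_{m,j}=\Sigma^\eps_{m,j}.
\]
\end{Lemma}

\begin{proof}
We work over $\K$. By Theorem~\ref{TKL1}(iii), multiplication by $f$ is an equivalence from $\hat C_m$-modules to $Y_m$-modules. So $P=f\hat C_mf_{m,j}$ is a finitely generated graded projective $Y_m$-module. Put $P'=P/Y_m^{>0}P$. By \eqref{EfM},
\[
\Hom_{W_m^0}(P',W_m^0f_\bj)=\Hom_{Y_m}(P,fM_\bj)\cong f_{m,j}M_\bj .
\]
The algebra $W_m^0$ is semisimple over $\K$. Summing over $\bj$ and using Lemma~\ref{LShuffle}, we see that $P'$ is one-dimensional and embeds in $W_m^0f_{j^m}$. So $P'\cong W_m^0\Sigma^\eps_{m,j}$ for some $\eps$. By the graded Nakayama lemma, $P\cong Y_m\Sigma^\eps_{m,j}$ up to a shift of bidegree. Hence $\hat C_mf_{m,j}\cong\hat C_m\Sigma^\eps_{m,j}$ up to a shift. This says that the idempotents $f_{m,j}$ and $\Sigma^\eps_{m,j}/m!$ are equivalent by homogeneous elements.
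\end{proof}

For $m=1$ we take $\eps=1$ and $g_{1,j}=h_{1,j}=f_j$. In general we remain free to replace $(g_{m,j},h_{m,j})$ by $(cg_{m,j},c^{-1}h_{m,j})$ with $c\in\K^\times$. For a colored composition $\mu$ of $m$, put
\[
g_\mu=g_{m_1,j_1}\otimes\dots\otimes g_{m_k,j_k},\qquad h_\mu=\pm\,h_{m_1,j_1}\otimes\dots\otimes h_{m_k,j_k},
\]
with the sign chosen so that $g_\mu h_\mu=\mu!\,f_\mu$. Then $h_\mu g_\mu$ is the tensor product of the elements $h_{m_t,j_t}g_{m_t,j_t}$. Define
\[
\Phi:f_\la C_{m,\K}f_\mu\to Y_{m,\K},\qquad x\mapsto h_\la xg_\mu .
\]
This map is injective, since $g_\la\Phi(x)h_\mu=\la!\,\mu!\,x$. For $x\in f_\la C_{m,\K}f_\mu$ and $y\in f_\mu C_{m,\K}f_\nu$, and for homogeneous $x',x''$, we have
\begin{equation}\label{EPhi}
\Phi(xy)=\Phi(x)\Phi(y)/\mu!,\qquad\Phi(x'\otimes x'')=\pm\,\Phi(x')\otimes\Phi(x'').
\end{equation}
We regrade each $f_\la C_mf_\mu$ so that $\Phi$ preserves bidegrees. These gradings are compatible with multiplication and are non-negative. So the degree zero part of a product of such spaces is the product of their degree zero parts.

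\subsection{Reversing the blocks}
Let $a,b\geq1$ and $m=a+b$. Put
\[
\mu=((a,i),(b,j)),\qquad\mu'=((b,j),(a,i)),\qquad\text{and}\quad\nu=((m,j))\ \text{ if }i=j.
\]
Writing $C=C_m$, consider the following graded submodule of $Y_m$:
\[
X=\begin{cases}fCf_{\mu'}Cf_\mu Cf&\text{if }i\neq j,\\ fCf_{\mu'}Cf_\nu Cf_\mu Cf&\text{if }i=j.\end{cases}
\]

\begin{Lemma}\label{LLong}
We have $X^0\not\subseteq\m W_m^0$. Moreover, if $a=b=1$ and $i=j$, then $\sigma f_{jj}\in X^0$.
\end{Lemma}

\begin{proof}
Let $\bj=i^aj^b$. The word $\bar\bl^\bj$ consists of $m$ blocks of length $p$. Label its $t$th letter in the $r$th block by $(r,t)$, and put $\chi(r)=0$ for $r\leq a$ and $\chi(r)=1$ for $r>a$. Arrange the letters in five ways, by sorting them lexicographically according to the keys in the following table. For $r<r'$, the last two columns say when $(r,t)$ comes before $(r',t')$.
\[
\begin{array}{l|l|c|c}
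\text{key}&\text{resulting word}&\chi(r)=\chi(r')&\chi(r)<\chi(r')\\ \hline
(r,t)&\bar\bl^{\,i^aj^b}&\text{always}&\text{always}\\
(\chi(r),t,r)&\bar\bl^{\mu}&t\leq t'&\text{always}\\
(t,r)&\bar\bl^{\nu}\text{ if }i=j&t\leq t'&t\leq t'\\
(-\chi(r),t,-r)&\bar\bl^{\mu'}&t<t'&\text{never}\\
(-r,t)&\bar\bl^{\,j^bi^a}&\text{never}&\text{never}
\end{array}
\]
Letters of the same block keep their order throughout, and the table shows that any other two letters change their order exactly once. So the permutation $\omega$ from the first arrangement to the last is a shuffle, and it has a reduced decomposition passing through the three intermediate arrangements. Define $\psi_\omega$ by this decomposition. By (R1) and (R3), we can insert the idempotents of the words in the table and replace them by the corresponding divided power idempotents. With $R=R_{m\delta}$, this gives
\begin{equation}\label{EInsert}
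\psi_\omega f_\bj\in R\,f\,R\,f_{\mu'}\,R\,f_\nu\,R\,f_\mu\,R\,f,
\end{equation}
where $f_\nu$ is omitted if $i\neq j$.

Now let $v=f_\bj v$ be the generator of $M_\bj$ over $\F$. By (R2), $\psi_\omega v\neq0$. So \eqref{EInsert} shows that $Xv\neq0$. By \eqref{EfM}, both $Y_m^{>0}$ and $\m Y_m$ kill $v$, which proves the first assertion.

For $m=2$, the permutation $\omega$ has no decreasing subsequence of length three. Its reduced decompositions therefore differ only by commutations. By (R1), $\sigma f_{jj}=\pm f\psi_\omega f_{jj}$, and this lies in $X$ by \eqref{EInsert}. It has degree zero by \eqref{ESigma}.
\end{proof}

\subsection{Integrality}

\begin{Proposition}\label{PIntegral}
All the signs $\eps_{m,j}$ equal $1$, and $g_{m,j},h_{m,j}$ can be rescaled so that both lie in $C_m$. With this choice, every merge, every split, and every swap of two parts with different colors is $\Phi(x)$ for a homogeneous $x\in C_m$.
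\end{Proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Keep the notation of Lemma~\ref{LLong}, and write $W^0=W_m^0$. By induction, $g_\mu,h_\mu\in C$ and $h_\mu g_\mu=\Sigma_\mu$, and likewise for $\mu'$. If $x\in(f_\mu Cf)^0$, then
\[
h_\mu x\in W^0\cap\Sigma_\mu W^0_\K=\Sigma_\mu W^0=h_\mu g_\mu W^0 .
\]
Multiplying on the left by $g_\mu/\mu!$, we get $(f_\mu Cf)^0=g_\mu W^0$. In the same way $(fCf_{\mu'})^0=W^0h_{\mu'}$. Lemma~\ref{LLong} therefore provides $z\in(f_{\mu'}Cf_\mu)^0$ with
\[
\Phi(z)=h_{\mu'}zg_\mu\in W^0\setminus\m W^0 .
\]
If $i=j$, it provides such a $z$ of the form $yx$, with $x\in(f_\nu Cf_\mu)^0$ and $y\in(f_{\mu'}Cf_\nu)^0$.

Suppose that $i\neq j$. Then $\Phi(z)$ lies in $S(\mu',\mu)^0$, which is spanned by the swap. So it is a unit multiple of the swap, as required.

Suppose that $i=j$, and let $\eps=\eps_{m,j}$. Since $\Sigma^\eps_{m,j}W^0_\K=\K\Sigma^\eps_{m,j}=W^0_\K\Sigma^\eps_{m,j}$, we have
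\[
(f_\nu C_\K f)^0=\K g_\nu,\qquad(fC_\K f_\nu)^0=\K h_\nu .
\]
Hence $X^0\subseteq\K\Sigma^\eps_{m,j}$, and
\begin{equation}\label{EUnit}
(h_{\mu'}y)(xg_\mu)=\Phi(z)=u\,\Sigma^\eps_{m,j}\qquad\text{for some }u\in\cO^\times .
\end{equation}
If $m=2$, then $(1+s_1)f_{jj}\in X^0$ by Lemma~\ref{LLong} and \eqref{ESigma}, so $\eps=1$. If $m\geq3$, take $a\geq2$. Then $g_\mu s_1=g_\mu$, and \eqref{EUnit} gives $\eps=1$.

Fix one pair $(a,b)$. By \eqref{EUnit}, the elements $xg_\mu$ and $u^{-1}h_{\mu'}y$ of $C$ are obtained from $g_\nu$ and $h_\nu$ by multiplication with reciprocal scalars. We take them as the new $g_\nu$ and $h_\nu$.

Finally, let $(a,b)$ be arbitrary again. Both $\Phi(x)=h_\nu xg_\mu$ and $\Phi(y)=h_{\mu'}yg_\nu$ now lie in $W^0\cap\K\Sigma_\nu=\cO\Sigma_\nu$. Write them as $c\Sigma_\nu$ and $c'\Sigma_\nu$. By \eqref{EPhi} and \eqref{EUnit}, $cc'=u$. So $c$ and $c'$ are units, $\Phi(c^{-1}x)$ is the merge $\mu\to\nu$, and $\Phi(c'^{-1}y)$ is the split $\nu\to\mu'$.
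\end{proof}

\section{RoCK blocks and generalized Schur algebras}

\subsection{Proof of Theorem C}
Let $H=H_\theta$ be a RoCK block of weight $d$, and let $n\geq d$. Recall from \S\ref{SSInt} that $\bar fH\bar f=W_d$. Choose $g_\la,h_\la\in C_d$ as in Proposition~\ref{PIntegral}, so that $h_\la g_\la=\Sigma_\la$ and $g_\la h_\la=\la!\,f_\la$. For colored compositions $\la,\mu$ of $d$, define
\[
\bar\Phi:\bar f_\la H\bar f_\mu\to S(\la,\mu),\qquad x\mapsto\bar h_\la x\bar g_\mu .
\]
The values lie in $S(\la,\mu)$ because $\Sigma_\la h_\la=\la!\,h_\la$ and $g_\mu\Sigma_\mu=\mu!\,g_\mu$. As for $\Phi$, the map is injective, since $H$ is torsion-free. It satisfies $\bar\Phi(xy)=\bar\Phi(x)*\bar\Phi(y)$ and $\bar\Phi(\bar f_\la)=\Sigma_\la$. The elements $g_\la$ and $h_\la$ are homogeneous of opposite bidegrees, so $\bar\Phi$ preserves bidegrees after a regrading. Summing over all weights $\la,\mu$, we identify a regrading of $\bigoplus\bar f_\la H\bar f_\mu$ with a graded subalgebra $E\subseteq S$.

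We show that $T\subseteq E$. If $x\in f_\la C_df_\mu$ and $\Phi(x)\in W_d$, then $\bar\Phi(\bar x)=\Phi(x)$. By Proposition~\ref{PIntegral} and \eqref{EPhi}, the image of $\bar\Phi$ thus contains all padded merges, splits, and swaps of parts with different colors. So $S^0\subseteq E$ by Lemma~\ref{LZero}. Next take a diagonal morphism \eqref{ECoupon}. Put $x_t=\zb_t\in W_1\subseteq C_1$ if $\nu_t=1$, and $x_t=f_{\nu_t,j_t}$ otherwise. By \eqref{EPhi}, $\Phi(x_1\otimes\dots\otimes x_k)$ is this morphism, up to sign. Now Lemma~\ref{LGen} gives $T\subseteq E$.

The algebra $E$ is non-negatively graded with $E^0=S^0$. By \eqref{EDegZero} and $n\geq d$, the irreducible graded $E_\F$-supermodules are indexed by the $\ell$-multipartitions of $d$. By Theorem~\ref{TKL2}(i), $H_\F$ has the same number of irreducibles. Hence $\sum_\la H\bar f_\la H=H$ by \S\ref{SSConv}, that is, $\bigoplus_\la H\bar f_\la$ is a projective generator.

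In particular, $E_\F$ is Morita equivalent to $H_\F$, so it is self-injective by Lemma~\ref{LSelfInj}. Lemma~\ref{LMax} gives $E=T$. \qed

\subsection{Proof of Theorem B}
Over $\cO$, this follows from Theorem C and \S\ref{SSConv}. Any field of characteristic different from $2$ is an algebra over $\Z_{(q)}$ for some odd prime $q$. Take $\cO=\Z_{(q)}$ and extend scalars. \qed

\subsection{Proof of Theorem A}
Let $\F$ be as in Theorem A. Put $\Blo=\Blo^{\rho,d}$, $T=T^\zA(d,d)_\F$ and $\theta=\cont(\rho)+d\delta$. Let $r_0$ be the coefficient of $\alpha_0$ in $\cont(\rho)$. The Kang--Kashiwara--Tsuchioka equivalence, in the form \cite[Theorem 5.3.31]{KL}, says that $\Blo\sM H_{\theta,\F}\otimes\Cl_{N-r_0}$.

No part of a $\bar p$-core is divisible by $p$, so each row of $\rho$ has an odd number of nodes of residue $0$. Hence $N-r_0\equiv|\rho|-h(\rho)+d\pmod 2$. Since $\Cl_2$ is a matrix superalgebra, Theorem B gives $\Blo\sM T$ if $\Blo$ is even, and $\Blo\sM T\otimes\Cl_1$ if $\Blo$ is odd.

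Let $c$ be the odd generator of $\Cl_1$, with $c^2=1$. The idempotent $e=(1+c)/2$ satisfies $e(\Blo\otimes\Cl_1)e\cong\Blo_{\bar0}$. As $N\geq2$, the superalgebra $\Blo$ contains an odd unit, and this unit conjugates $e$ to $1-e$. So $\Blo_{\bar0}\Mor\Blo\otimes\Cl_1$. The latter is Morita equivalent to $T\otimes\Cl_1$ if $\Blo$ is even, and to $T\otimes\Cl_2\Mor T$ if $\Blo$ is odd. \qed

\subsection{A remark on even parts}\label{SSRemark}
The algebras $T_{\bar0}$ and $T\otimes\Cl_1$ are non-negatively graded, with degree zero parts $T^0$ and $T^0\times T^0$ respectively. So the second has twice as many simple modules as the first, and $T_{\bar0}$ cannot stand in place of $T\otimes\Cl_1$ in Theorem A(i). The reason is that $T$ has no odd unit, and passing to even parts does not respect Morita superequivalence in general. The statement printed in \cite{K1} becomes correct if $T$ is replaced by the Morita superequivalent superalgebra $T\otimes\Cl_2$, whose even part is isomorphic to $T\otimes\Cl_1$.

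\end{document}
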